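\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DV}{\mathcal{DV}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{A Short Proof of the Symmetry of $q,t$-Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19, 05A15, 05E05}
\keywords{$q,t$-Catalan numbers, Dyck vectors, dinv statistic,
joint symmetry, compositions}

\begin{abstract}
The \emph{$q,t$-Catalan number} $\Cat_n(q,t)$ counts Dyck paths of order $n$
by area and dinv. Lee, Li, and Loehr used chains of partitions and a computer
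search to show that its terms of degree $\binom{n}{2}-k$ are symmetric in $q$
and $t$ for $k\leq 9$. We give a short, self-contained proof for all $n$ and
$k$. A one-line recursion, visibly symmetric in $q$ and $t$, assigns a
polynomial to every composition. The main step is to show that this polynomial
does not depend on the order of the parts. It follows that $\Cat_n(q,t)$ is the
alternating sum of these polynomials over the compositions of $n$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background on the Symmetry Problem.}

Garsia and Haiman~\cite{GH} defined the $q,t$-Catalan numbers by a sum of
rational functions that is plainly unchanged when $q$ and $t$ are exchanged.
Garsia and Haglund~\cite{GHag} showed, using Macdonald polynomials, that this
sum enumerates Dyck paths by two statistics; see~\cite{Hag} for the history.
The two statistics are therefore jointly symmetric, although nothing in their
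definitions suggests it.

Lee, Li, and Loehr~\cite{LLL} gave a direct proof of the symmetry for the terms
of degree $\binom{n}{2}-k$ with $k\leq 9$. The range was extended to
$k\leq 11$ in~\cite{HLLL} and to $k\leq 2n-8$ in~\cite{Haw1}. Two direct proofs
for all $k$ have recently appeared. Hawkes~\cite{Haw2} builds an involution on
Dyck paths from bijections and signed matchings on lists of decorated words,
through nested applications of the Garsia--Milne involution principle. Baek,
Hwang, La, and Yang prove the Garsia--Haiman formula by partial
fractions~\cite{BHLY1} and then convert that proof into a
bijection~\cite{BHLY2}. The purpose of this paper is to give a simpler proof
of the symmetry.

\subsection{Dyck Vectors and the Main Theorem.}

We follow the notation of~\cite{LLL}.

\begin{definition}
Let $\DV_n$ consist of the sequences $v=(v_1,\ldots,v_n)$ of nonnegative
integers that start with $0$ and satisfy $v_{i+1}\leq v_i+1$ for $i<n$. These
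are the \emph{Dyck vectors} of length $n$; the only member of $\DV_0$ is the
empty vector. Put
\[ \area(v)=\sum_i v_i,\qquad
   \dinv(v)=\#\{(i,j): i<j,\ v_i-v_j\in\{0,1\}\}, \]
\[ \Cat_n(q,t)=\sum_{v\in\DV_n}q^{\area(v)}t^{\dinv(v)}. \]
Write $\Cat_{n,k}(q,t)$ for the homogeneous part of $\Cat_n(q,t)$ of degree
$\binom{n}{2}-k$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $n\geq 0$ we have $\Cat_n(q,t)=\Cat_n(t,q)$. Hence
$\Cat_{n,k}(q,t)=\Cat_{n,k}(t,q)$ for all $n$ and all $k$.
\end{theorem}

The case $k\leq 9$ is~\cite[Theorem 1.6]{LLL}. Our proof uses one
rearrangement of a Dyck vector, some identities between geometric series, and
induction. It needs no outside results and no machine computation. We do not
construct an explicit involution, as~\cite{Haw2} does, or the chain
decompositions studied in~\cite{LLL}.

\subsection{Relation to Earlier Work.}

Several ingredients are known, and we reprove each in the form we need. The
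operators $B_a$ and $C_a$ below are noncommutative copies, up to normalization,
of those of Haglund, Morse, and Zabrocki~\cite{HMZ}, which derive from Jing's
vertex operators~\cite{Jing}. The commutative forms of
Lemmas~\ref{lem:sum} and~\ref{lem:products} are in~\cite{HMZ}. The recursion in
Lemma~\ref{lem:dyck} is due to Hicks~\cite{Hicks}. Garsia, Xin, and
Zabrocki~\cite{GXZ} matched that recursion with the functional
$f\mapsto\langle\nabla f,e_n\rangle$ by proving a relation like
Lemma~\ref{lem:step} with Macdonald polynomials, and Section~\ref{sec:dyck}
follows their plan. The operator in our recursion~\eqref{eq:psi} is modeled on
the operator $D_a$ of~\cite{BGHT}. Hawkes~\cite{Haw2} also reduces the problem
to a signed symmetric recursion; the weights of his ``records'' come from the
reciprocal of our series $\Omega$.

What we add is to \emph{define} the functional by a symmetric recursion on a
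free algebra, where it trivially exists, and then to prove by a short induction
that it ignores the order of the factors (Theorem~\ref{thm:order}). This one
fact takes the place of the Macdonald theory in~\cite{GXZ}, the sums over
partitions in~\cite{BHLY1}, and the signed matchings in~\cite{Haw2}.

\subsection{Outline of Paper.}

Section~\ref{sec:psi} defines the functional $\psi$ and an element $e_n$ for
which $\psi(e_n)$ is symmetric in $q$ and $t$. Section~\ref{sec:order} shows
that $\psi$ is invariant under reordering. Section~\ref{sec:dyck} deduces that
$\psi(e_n)=\Cat_n(q,t)$.

\section{Construction of a Symmetric Functional}
\label{sec:psi}

In this section we define $\psi$ and restate its recursion in terms of two
families of operators that do not involve $q$.

\subsection{The Substitutions $\sigma_z$ and $\tau_z$.}

Let $R=\Z[q^{\pm1},t^{\pm1}]$, and let $A$ be the free associative $R$-algebra
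on letters $h_1,h_2,\ldots$, graded by $\deg h_a=a$. The words
$h_{\alpha_1}\cdots h_{\alpha_\ell}$, one for each composition $\alpha$, form a
basis of $A$. The variables $x,z,w$ commute with everything. Maps act on series
coefficientwise, and $[z^a]$ extracts the coefficient of $z^a$. Put
\[ h(x)=1+\sum_{a\geq1}h_ax^a,\qquad e(x)=h(x)^{-1}=\sum_{n\geq0}e_nx^n. \]
Thus $e_n$ is the sum of $(-1)^{\ell}h_{\alpha_1}\cdots h_{\alpha_\ell}$ over
all compositions $\alpha$ of $n$. We use the two power series
\[ \kappa(x)=\frac{1-tx}{1-x},\qquad
   \Omega(x)=\frac{\kappa(x)}{\kappa(qx)}
            =\frac{(1-qx)(1-tx)}{(1-x)(1-qtx)}. \]

\begin{definition}
Let $\sigma_z,\tau_z:A\to A[z^{-1}]$ be the $R$-algebra homomorphisms whose
values on the letters are given by
\[ \sigma_z h(x)=\kappa(x/z)\,h(x),\qquad \tau_z h(x)=\Omega(x/z)\,h(x). \]
\end{definition}

Taking inverses gives $\sigma_ze(x)=\kappa(x/z)^{-1}e(x)$. Comparing the
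effects on $h(x)$ gives
\begin{equation}\label{eq:compose}
 \sigma_z\sigma_w=\sigma_w\sigma_z,\qquad \tau_z\sigma_{z/q}=\sigma_z.
\end{equation}
If $f$ has degree $d$, then $\sigma_zf=\sum_{m=0}^df_mz^{-m}$, where $f_0=f$
and $f_m$ has degree $d-m$. The same is true of $\tau_zf$.

\subsection{The Functional $\psi$.}

\begin{definition}
Define the $R$-linear map $\psi:A\to R$ by $\psi(1)=1$ and
\begin{equation}\label{eq:psi}
 \psi(h_{a+1}f)=-(qt)^a\,\psi\bigl([z^a]\,e(z)\,\tau_zf\bigr)
\end{equation}
for all $a\geq0$ and all words $f$.
\end{definition}

The argument of $\psi$ on the right has degree one less than the argument on
the left, so this is a valid recursive definition. By linearity,
\eqref{eq:psi} holds for all $f\in A$. The recursion involves $q$ and $t$ only
through $qt$ and $\Omega$, both of which are symmetric. By induction, $\psi$
takes a symmetric value on every word. In particular,
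\begin{equation}\label{eq:symm}
 \psi(e_n)\text{ is symmetric in $q$ and $t$.}
\end{equation}

\begin{example}
Let $M=(1-q)(1-t)$, so that $\tau_zh_1=h_1+M/z$. Then $\psi(h_1)=-1$,
$\psi(h_2)=-qt\,\psi(e_1)=-qt$, and $\psi(h_1h_1)=-\psi(h_1+Me_1)=1-M$. Hence
$\psi(e_2)=\psi(h_1h_1-h_2)=q+t=\Cat_2(q,t)$.
\end{example}

\subsection{The Operators $B_a$ and $C_a$.}

\begin{definition}
Define linear operators $B_a$ and $C_a$ on $A$, each raising degree by $a$, by
\[ B(z)f=\sum_{a\in\Z}z^aB_af=e(z)\,\sigma_zf,\qquad
   C(z)f=\sum_{a\in\Z}z^aC_af=-t\,h(z/t)\,\sigma_zf. \]
\end{definition}

Note that $B_a1=e_a$ for $a\geq0$. If $\sigma_zf=\sum_mf_mz^{-m}$ and
$a\geq1$, then
\begin{equation}\label{eq:C}
 C_af=-\sum_{m\geq0}t^{1-a-m}h_{a+m}f_m.
\end{equation}

\begin{lemma}\label{lem:step}
For all $a\geq0$ and $f\in A$, $\psi(C_{a+1}f)=q^a\psi(B_af)$.
\end{lemma}
\begin{proof}
By \eqref{eq:C} and \eqref{eq:psi},
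\[ \psi(C_{a+1}f)=\sum_{m\geq 0}q^{a+m}\psi\bigl([z^{a+m}]\,e(z)\,\tau_zf_m\bigr)
   =q^a\psi\bigl([z^a]\,e(z)\,\tau_z\sigma_{z/q}f\bigr). \]
Now use \eqref{eq:compose}.
\end{proof}

\begin{lemma}\label{lem:sum}
For all $n\geq1$, $\sum_{a=1}^nC_ae_{n-a}=e_n$.
\end{lemma}
\begin{proof}
Write $\kappa(x)^{-1}=\sum_mk_mx^m$, so that
$\sigma_ze_j=\sum_{m=0}^jk_me_{j-m}z^{-m}$. Since
$\kappa(x)^{-1}/(1-x)=1/(1-tx)$, we have $k_0+\cdots+k_{c-1}=t^{c-1}$.
Collecting the terms of \eqref{eq:C} with $a+m=c$ gives
\[ \sum_{a=1}^nC_ae_{n-a}=-\sum_{c=1}^nt^{1-c}(k_0+\cdots+k_{c-1})h_ce_{n-c}
   =-\sum_{c=1}^nh_ce_{n-c}. \]
The last expression is $e_n$ because $h(x)e(x)=1$.
\end{proof}

\section{Invariance under Reordering}
\label{sec:order}

Let $I$ be the two-sided ideal of $A$ generated by the commutators
$[h_i,h_j]=h_ih_j-h_jh_i$, and write $f\equiv g$ when $f-g\in I$. The algebra
$A/I$ is commutative, so the homomorphisms $\sigma_z$ and $\tau_z$ send $I$
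into $I[z^{-1}]$. Consequently $B_a$ and $C_a$ preserve $I$. This section is
devoted to the following result.

\begin{theorem}\label{thm:order}
The functional $\psi$ vanishes on $I$.
\end{theorem}

\subsection{Products of Two Operators.}

\begin{lemma}\label{lem:products}
Let $f\in A$, and put $F=\sigma_z\sigma_wf$, which is symmetric in $z$ and $w$.
\begin{enumerate}
\item $(tz-w)\,C(z)C(w)f=t^3(z-w)\,h(z/t)h(w/t)F$.
\item $(tz-w)\,B(w)B(z)f=(z-w)\,e(w)e(z)F$.
\item $B_aC_bf\equiv t\,C_bB_af$ whenever $a+b>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=\kappa(w/(tz))$, a power series in $w/z$, and let
$L=\kappa(z/w)^{-1}$, a power series in $z/w$. Directly from the definitions,
\begin{align*}
C(z)C(w)f&=t^2K\,h(z/t)h(w/t)F, & B(w)B(z)f&=L\,e(w)e(z)F,\\
B(z)C(w)f&=-tK\,e(z)h(w/t)F,    & C(w)B(z)f&=-tL\,h(w/t)e(z)F.
\end{align*}
Here $K$ and $L$ multiply series with finitely many monomials $z^iw^j$ of each
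total degree $i+j$, so the products are well defined. Parts (1) and (2) follow
from
\[ (tz-w)K=t(z-w),\qquad (tz-w)L=z-w. \]
These equations also give $(tz-w)(K-tL)=0$. The power series $e(z)h(w/t)-1$
vanishes at $w=tz$, so it is a multiple of $tz-w$. Therefore
\[ B(z)C(w)f-t\,C(w)B(z)f\equiv-t(K-tL)\,e(z)h(w/t)F=-t(K-tL)F. \]
Every monomial $z^aw^b$ on the right has $a+b\leq0$, which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}.}

The ideal $I$ is spanned by the elements $u[h_i,h_j]f$, where $u$ and $f$ are
words. We show that $\psi$ kills such an element by induction on its degree
$n$, and for fixed $n$ by induction on $d=\deg f$. If $u\neq1$, then
\eqref{eq:psi} expresses the value in terms of $\psi$ of an element of $I$ of
degree $n-1$, so the value is zero. It remains to treat $u=1$. Fix $f$, put
$s=n-d$, and let
\[ y_i=\psi\bigl([h_i,h_{s-i}]f\bigr)\qquad(1\leq i\leq s-1). \]
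Since $y_{s-1}=-y_1$, it suffices to prove that $y_1=y_2=\cdots=y_{s-1}$.

For $i,j\geq1$ with $i+j=s$, apply Lemma~\ref{lem:step}, then
Lemma~\ref{lem:products}(3) with the induction hypothesis in degree $n-1$, and
then Lemma~\ref{lem:step} again:
\begin{equation}\label{eq:twice}
\begin{split}
 \psi(C_iC_jf)&=q^{i-1}\psi(B_{i-1}C_jf)=tq^{i-1}\psi(C_jB_{i-1}f)\\
              &=tq^{s-2}\psi(B_{j-1}B_{i-1}f).
\end{split}
\end{equation}
Now let $a,b\geq1$ with $a+b=s-1$, and define
\begin{align*}
X_{a,b}&=[z^{a+1}w^{b+1}]\,(tz-w)\,C(z)C(w)f=(tC_aC_{b+1}-C_{a+1}C_b)f,\\
Y_{a,b}&=[z^aw^b]\,(tz-w)\,B(w)B(z)f=(tB_bB_{a-1}-B_{b-1}B_a)f.
\end{align*}
By \eqref{eq:twice}, $\psi(X_{a,b})=tq^{s-2}\psi(Y_{a,b})$. The right side of
Lemma~\ref{lem:products}(2) is antisymmetric in $z$ and $w$ modulo $I$. So
$Y_{a,b}+Y_{b,a}$ is an element of $I$ of degree $n-2$, and $\psi$ kills it.
Hence $\psi(X_{a,b}+X_{b,a})=0$.

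On the other hand, Lemma~\ref{lem:products}(1) gives
\[ X_{a,b}+X_{b,a}
   =t^3\,[z^{a+1}w^{b+1}]\,(z-w)\bigl[h(z/t),h(w/t)\bigr]F. \]
The constant term of $F$ is $f$, and its other coefficients have degree less
than $d$. These other coefficients contribute multiples of elements
$[h_i,h_j]g$ of degree $n$ with $\deg g<d$, which $\psi$ kills by the induction
on $d$. The constant term contributes
$t^{3-s}\bigl([h_a,h_{b+1}]-[h_{a+1},h_b]\bigr)f$. Applying $\psi$, we get
$y_a=y_{a+1}$ for $1\leq a\leq s-2$, as required. \qed

\section{Application to Dyck Vectors}
\label{sec:dyck}

In this section we show that Dyck vectors, sorted by the positions of their
zeroes, obey a recursion that is also satisfied by values of $\psi$.

\subsection{Dyck Vectors of a Given Type.}

We write $\alpha\models n$ if $\alpha$ is a composition of $n$, $\ell(\alpha)$
for its number of parts, and $\beta\gamma$ for the concatenation of $\beta$ and
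$\gamma$. The empty composition is the only composition of $0$.

\begin{definition}
Cut a Dyck vector just before each of its zeroes. The lengths of the pieces
form a composition, called the \emph{type} of the vector. Let $\Cat_\alpha$ be
the sum of $q^{\area(v)}t^{\dinv(v)}$ over the Dyck vectors $v$ of type
$\alpha$.
\end{definition}

\begin{lemma}\label{lem:dyck}
For all $a\geq0$ and all compositions $\beta$,
\[ \Cat_{(a+1)\beta}=q^at^{\ell(\beta)}\sum_{\gamma\models a}\Cat_{\beta\gamma}. \]
\end{lemma}
\begin{proof}
The vectors of type $(a+1)\beta$ are the concatenations $(0,u^+,v)$, where
$u\in\DV_a$, $v$ is a Dyck vector of type $\beta$, and $u^+$ is $u$ with every
entry increased by $1$. The map $(0,u^+,v)\mapsto(v,u)$ is a bijection onto the
Dyck vectors whose type is $\beta\gamma$ for some $\gamma\models a$. It lowers
area by $a$.

Pairs of entries inside $u$, or inside $v$, contribute equally to dinv before
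and after the map. So do mixed pairs, because $(u_i+1)-v_j\in\{0,1\}$ iff
$v_j-u_i\in\{0,1\}$. The deleted initial zero was counted with each of the
$\ell(\beta)$ zeroes of $v$ and with nothing else. So the map lowers dinv by
$\ell(\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}

For a composition $\alpha$, let
$C_\alpha=C_{\alpha_1}\cdots C_{\alpha_{\ell(\alpha)}}$. Iterating
Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:en}
 e_n=\sum_{\alpha\models n}C_\alpha1\qquad(n\geq0).
\end{equation}
Let $a\geq0$, and let $\beta$ be a composition. Using
Lemma~\ref{lem:products}(3) once for each part of $\beta$, we find
$B_aC_\beta1\equiv t^{\ell(\beta)}C_\beta B_a1=t^{\ell(\beta)}C_\beta e_a$.
So Lemma~\ref{lem:step}, Theorem~\ref{thm:order}, and \eqref{eq:en} give
\[ \psi(C_{a+1}C_\beta1)=q^a\psi(B_aC_\beta1)
   =q^at^{\ell(\beta)}\psi(C_\beta e_a)
   =q^at^{\ell(\beta)}\sum_{\gamma\models a}\psi(C_{\beta\gamma}1). \]
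This is the recursion of Lemma~\ref{lem:dyck}. Both $\psi(C_\alpha1)$ and
$\Cat_\alpha$ equal $1$ when $\alpha$ is empty, so by induction on the sum of
the parts they agree for every $\alpha$. Summing over $\alpha\models n$, we
obtain
\[ \Cat_n(q,t)=\psi(e_n), \]
which is symmetric in $q$ and $t$ by \eqref{eq:symm}. Exchanging $q$ and $t$
preserves total degree, so each $\Cat_{n,k}(q,t)$ is symmetric as well. \qed

\end{document}
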